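\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\QQ{\mathbf{Q}}
\newcommand\AAA{\mathbf{A}}
\newcommand\fin{\mathrm{fin}}
\newcommand\GL{\mathrm{GL}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\mathcal{N}(#1)}
\newcommand\one{\mathbf{1}}
\newcommand\ba{\mathbf{a}}
\newcommand\bn{\mathbf{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\TT{\mathcal{T}}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}

\begin{document}

\title{Correlation sums and the Burgess bound over number fields}
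\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate
$$L(1/2,\pi\otimes\chi)\ll_{F,\pi,\chi_\infty,\eps}\norm{\fq}^{3/8+\eps},$$
where $F$ is any number field, $\pi$ is any unitary cuspidal representation of $\GL_2$ over $F$, and $\chi$ is a Hecke character of arbitrary conductor $\fq$. The proof uses neither a spectral decomposition nor the Riemann hypothesis for curves. It rests on amplification and an elementary mean value identity for character sums.
\end{abstract}

\section{Introduction}

Fix a number field $F$ and an irreducible cuspidal representation $\pi$ of $\GL_2$ over $F$ with unitary central character. If $\chi$ is a (unitary) Hecke character of conductor $\fq$, then convexity bounds $L(1/2,\pi\otimes\chi)$ by $\norm{\fq}^{1/2+\eps}$, while the Lindel\"of hypothesis predicts $\norm{\fq}^{\eps}$. The subconvexity problem for this family asks for an exponent below $1/2$. The value $3/8$ is the counterpart of Burgess's bound \cite{Bur} for Dirichlet $L$-functions.

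Let $\theta\geq0$ be an exponent towards the Ramanujan--Petersson conjecture. Blomer and Harcos \cite{BH10} reached $3/8+\theta/4$ over totally real fields, and Maga \cite[Theorem 1]{Mag} and Wu \cite{Wu} did so over all number fields. Later Yang \cite{Yan} removed $\theta$. The purpose of this paper is to give a simpler proof, which also yields the stronger exponent.

\begin{theo}\label{main}
For every Hecke character $\chi$ of conductor $\fq$ and every $\eps>0$,
$$L(1/2,\pi\otimes\chi)\ll_{F,\pi,\chi_\infty,\eps}\norm{\fq}^{3/8+\eps}.$$
\end{theo}

\noindent The ideal $\fq$ need not be squarefree or coprime to the conductor of $\pi$. Thus Theorem \ref{main} contains \cite[Theorem 1]{Mag} for every value of $\theta$. It is in turn contained in \cite[Theorem A]{Yan}, which is also uniform in $\chi_\infty$ and covers Eisenstein series.

Over $\QQ$, subconvexity in this family goes back to Duke, Friedlander and Iwaniec \cite{DFI}, and the exponent $3/8$ to Bykovski\u{\i} \cite{Byk} and Blomer and Harcos \cite{BH08}. For prime conductors over $\QQ$, there are proofs by delta methods \cite{Mun}, \cite{AHLS}; the latter is short, but appeals to a consequence of Deligne's work. Over general fields, \cite{Mag} combines a spectral decomposition of shifted convolution sums with the Kuznetsov formula and Weil's bound, \cite{Wu} develops the spectral method of Michel and Venkatesh \cite{MV}, and \cite{Yan} uses a regularized relative trace formula and square-root cancellation for trace functions. We need none of these tools.

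Here is an outline for $F=\QQ$ and a prime conductor $q$. Hecke's integral reduces the problem to a pointwise bound for a twisted cusp form. Amplifying with primes $l_1,l_2\asymp L$ and applying Cauchy--Schwarz, we meet the correlation sums
$$H=\sum_{u\bmod q}\overline{\chi}(u)\chi(au+b)\overline{\chi}(cu+d),\qquad a,b,c,d\ll L,\quad ad-bc=l_1l_2.$$
When $abcd\neq0$, the size of $H$ depends only on $t=bc/(l_1l_2)$ modulo $q$. There are about $L^4$ such fractions, and distinct ones remain distinct modulo $q$ if $L$ is a small multiple of $q^{1/4}$. Little is then lost by extending the sum over $t$ to all residue classes. There, orthogonality shows that $H$ has size $q^{1/2}$ in mean square. So at exactly the amplification length that produces $3/8$, orthogonality is as strong as Weil's bound. It also treats all moduli alike.

This last step is the one I have not found in the literature; the framework around it is known. The amplified pointwise inequality is that of Iwaniec and Sarnak \cite{IS}, and Hu and Saha \cite{HS} combine it with bounds for matrix coefficients to prove subconvexity in a different family. The use of unipotent translates goes back to Sarnak \cite{Sar} and Venkatesh \cite{Ven}, and we truncate Hecke's integral as in \cite{Ven}, \cite{MV}. The closest work is \cite{Yan}, an adelic development of \cite{Byk} and \cite{BH08}, whose test function at the primes dividing $\fq$ is essentially the one arising here. Correlation sums indexed by matrices are central to the work of Fouvry, Kowalski and Michel \cite{FKM} and its extension to number fields by Nadarajan \cite{Nad}, where they are bounded one at a time by algebraic geometry. For Dirichlet $L$-functions, Friedlander and Iwaniec \cite{FI} used amplification to avoid Weil's bound, with an exponent weaker than Burgess's.

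The standard facts we quote are stated in the rest of this section and in Section \ref{background}.

\subsection{The number field}

Let $n=[F:\QQ]$, let $\fo$ be the ring of integers and $\fd$ the different. We write $\AAA=F_\infty\times\AAA_\fin$ for the adeles and $\widehat{\fo}=\prod_\fp\fo_\fp$. The module at a place $v$ is $|\cdot|_v$. Its product over all places is $|\cdot|$, and over the archimedean ones $|\cdot|_\infty$. An idele $y$ determines a fractional ideal $(y)$, and $|y|=|y|_\infty/\norm{(y)}$. We use the standard character $\psi$ of $F\backslash\AAA$; the largest fractional ideal of $F_\fp$ in its kernel is $\fd_\fp^{-1}$.

Put $Q=\norm{\fq}$, $R=\fo/\fq$ and $\varphi=\#R^\times$, and fix finite ideles $q,\delta$ representing $\fq,\fd$. An adele $x$ which is integral at the primes dividing $\fq$ has an image in $R$, again denoted by $x$. For such $x$ set
$$\rho(x)=\norm{\gcd(x,\fq^2)},\qquad w(x)=\rho(x)+\rho(x+1).$$

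The restriction of $\chi$ to $\widehat{\fo}^\times$ defines a primitive character $\xi$ of $R^\times$, which we extend by zero to $R$. Its Gauss sum satisfies (see \cite[Chapter VII, \S6]{Neu})
\begin{equation}\label{gauss}
\sum_{u\in R}\xi(u)\psi_\fin\Bigl(\frac{ux}{q\delta}\Bigr)=\tau\,\overline{\xi}(x)\quad(x\in R),\qquad|\tau|=Q^{1/2}.
\end{equation}
For $u\in R^\times$, the additive character on the left is nontrivial on every nonzero ideal of $R$. Hence
\begin{equation}\label{primitive}
\sum_{x\in I}\xi(d+x)=0\qquad\text{for every $d\in R$ and every nonzero ideal $I\subseteq R$.}
\end{equation}

Implied constants may depend on $F$, $\pi$, $\chi_\infty$, $\eps$ and on a fixed vector $\phi$ in $\pi$. The value of $\eps$ may change from line to line. We freely use that an ideal $\fn\subseteq\fo$ has $O(\norm{\fn}^\eps)$ divisors.

\subsection{Matrix groups and measures}

Let $G=\GL_2$. The entries of a matrix $m$ are always called $a,b,c,d$, and we write
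$$m=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.$$
Let $\fc_\pi$ be the conductor of $\pi$, put $\fc=2\fc_\pi$, and define
$$K=\prod_\fp K_\fp=\{m\in G(\widehat{\fo}):c\equiv0,\ d\equiv1\bmod\fc\},\qquad J=\{m\in K:b\equiv0\bmod\fq\}.$$
The factor $2$ only serves to make $\fc\neq\fo$. Since $J$ is the stabilizer in $K$ of a point of $\mathbf{P}^1(R)$, we have $[K:J]\ll Q^{1+\eps}$.

For integral ideals $\fa,\fb$ coprime to $\fc\fq$, let $M(\fa,\fb)$ be the set of $m\in G(\AAA_\fin)$ such that
$$a,b,c,d\in\fb^{-1}\widehat{\fo},\qquad(\det m)=\fa\fb^{-1},\qquad m_\fp\in K_\fp\ \text{ for all }\fp\mid\fc.$$
In particular $M(\fo,\fo)=K$. Every element of $M(\fa,\fb)$ has an image in $G(R)$.

Haar measures give volume $1$ to each $K_\fp$ and each $\fo_\fp^\times$, and are fixed arbitrarily at infinity. For $0<X<X'$, the part of $G(F)\backslash G(\AAA)$ where $X\leq|\det|\leq X'$ has finite volume, proportional to $\log(X'/X)$.

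\section{Background on automorphic theory}\label{background}

General references for this section are \cite{JL} and \cite{Bum}.

\subsection{Cusp forms and Hecke operators}

Let $V$ be the space of smooth, right $K$-invariant vectors of $\pi$. Each $\phi\in V$ is bounded on $G(\AAA)$, and for fixed $g$, the function $\phi(\ba(y)g)$ decays rapidly as $|y|\to0$ or $\infty$. By the Dixmier--Malliavin theorem \cite{DM}, $\phi$ is a finite sum of functions
\begin{equation}\label{factorization}
g\mapsto\int_{G(F_\infty)}\phi_0(gx)f_\infty(x)\,dx,\qquad\phi_0\in V,\quad f_\infty\in C_c^\infty(G(F_\infty)).
\end{equation}

Write $L(s,\pi)=\sum_\fm\lambda(\fm)\norm{\fm}^{-s}$, and put $\lambda(\fm)=0$ for nonintegral $\fm$. Take the newvector at the finite places \cite{Cas}, and recall that the archimedean Kirillov model contains $C_c^\infty(F_\infty^\times)$ \cite[I, \S3]{JS}. This gives, for any $W\in C_c^\infty(F_\infty^\times)$, a vector $\phi\in V$ with
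\begin{equation}\label{fourier}
\phi(\bn(x)\ba(y))=\sum_{\nu\in F^\times}\frac{\lambda((\nu y\delta))}{\sqrt{\norm{(\nu y\delta)}}}W(\nu y_\infty)\psi(\nu x).
\end{equation}

For a prime $\fl\nmid\fc$ with uniformizer $\varpi$, let $T_{\fl^k}$ be the characteristic function of the integral matrices in $G(F_\fl)$ whose determinant has valuation $k$. Then $T_\fl$ acts on $V$ by the scalar $\norm{\fl}^{1/2}\lambda(\fl)$. We have $T_\fl(m^{-1})=T_\fl(\varpi m)$, so the usual Hecke relation for $T_\fl*T_\fl$ can be written as
\begin{equation}\label{hecke}
\int_{G(F_\fl)}T_\fl(mx)T_\fl(x)\,dx=T_{\fl^2}(\varpi m)+\norm{\fl}\one_{K_\fl}(m).
\end{equation}

\subsection{$L$-functions}

Our $L$-functions do not include the archimedean factors. The local roots at $\fp$ of $\pi$ and its unitary twists have absolute value at most $\norm{\fp}^\theta$. Any $\theta<1/4$ is enough for us, for instance $\theta=7/64$ from \cite{BB}.

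View $\chi$ also as a character of the ideals coprime to $\fq$, extended by zero, and put
$$D(s)=\sum_{\fm}\lambda(\fm)\chi(\fm)\norm{\fm}^{-s}.$$
This entire function is $L(s,\pi\otimes\chi)$ without the Euler factors at $\fp\mid\fq$. Those factors equal $1$ unless $\fp\mid\fc_\pi$, so only $O(1)$ of them matter. The conductor of $\pi\otimes\chi$ divides $\fc_\pi\fq^2$. By the bound on the local roots and the convexity bound,
\begin{equation}\label{convexity}
L(1/2,\pi\otimes\chi)\ll|D(1/2)|,\qquad D(s)\ll\bigl(Q(1+|s|)^n\bigr)^{1-\Re s+\eps}\quad(0\leq\Re s\leq1).
\end{equation}

For the amplifier we use the Rankin--Selberg prime number theorem
\begin{equation}\label{pnt}
\sum_{\norm{\fp}\leq X}|\lambda(\fp)|^2\log\norm{\fp}\sim X\qquad(X\to\infty).
\end{equation}
Indeed, the unramified part of $L(s,\pi\times\widetilde{\pi})$ has a simple pole at $s=1$ and no other pole or zero in $\Re s\geq1$ (see \cite{JS}, \cite{Sha}). The series $-L'/L$ has nonnegative coefficients, so the Wiener--Ikehara theorem applies. Higher prime powers contribute $O(X^{1/2+2\theta+\eps})$.

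\section{Correlation sums and lattice points}

\subsection{A mean value of correlation sums}

For any $2\times2$ matrix $m$ over $R$, set
$$H(m)=\sum_{u\in R}\overline{\xi}(u)\,\xi(au+b)\,\overline{\xi}(cu+d).$$
For an invertible matrix over any commutative ring, put $t(m)=bc/\det m$, so that $t(m)+1=ad/\det m$. Define $h:R\to[0,\infty)$ by
$$h(t)^2=\varphi^{-3}\sum_{m\in G(R),\ t(m)=t}|H(m)|^2.$$

\begin{lemm}\label{meanvalue}
We have $\sum_{t\in R}h(t)^2\leq Q^2$.
\end{lemm}

\begin{proof}
For $u,u'\in R$,
$$\sum_{c,d\in R}\overline{\xi}(cu+d)\xi(cu'+d)=\sum_{d\in R}\overline{\xi}(d)\sum_{c\in R}\xi(d+c(u'-u)).$$
This is $Q\varphi$ if $u=u'$, and vanishes otherwise by \eqref{primitive}. Opening the square, we obtain
$$\sum_{a,b,c,d\in R}|H(m)|^2=Q\varphi\sum_{u\in R^\times}\sum_{a,b\in R}|\xi(au+b)|^2=Q^2\varphi^3.$$
Now discard the matrices that are not invertible.
\end{proof}

\begin{lemm}\label{pointwise}
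Let $m\in G(\AAA)$ satisfy $m_\fp\in G(\fo_\fp)$ for all $\fp\mid\fq$, and put $t=t(m)$.
\begin{enumerate}[(i)]
\item We have $|H(m)|\leq h(t)\,w(t)^{1/2}$.
\item If $c=0$, then $H(m)\ll Q^\eps\rho(b)$. If $b=0$, then $H(m)\ll Q^\eps\rho(c)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The group $(R^\times)^3$ acts on $G(R)$ by
$$(\alpha,\beta,\gamma)\cdot m=\begin{pmatrix}\alpha\gamma a&\alpha b\\\beta\gamma c&\beta d\end{pmatrix}.$$
This preserves $t(m)$ and multiplies $H(m)$ by $\xi(\alpha\gamma/\beta)$. If the stabilizer of $m$ has order $\sigma$, its orbit has $\varphi^3/\sigma$ elements, and therefore $|H(m)|^2\leq\sigma h(t)^2$.

The stabilizer is a product over the prime powers $\fp^k$ exactly dividing $\fq$. Suppose $a,d$ are units at $\fp$. The conditions modulo $\fp^k$ are then $\beta=1$, $\gamma=\alpha^{-1}$ and $(\alpha-1)b=(\alpha-1)c=0$. They have at most $\norm{\fp}^e$ solutions, where
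$$e=\min(v_\fp(b),v_\fp(c),k)\leq\tfrac12\min(v_\fp(t),2k).$$
Otherwise $b,c$ are units at $\fp$. The conditions become $\alpha=1$, $\gamma=\beta^{-1}$ and $(\beta-1)a=(\beta-1)d=0$, and the same bound holds with $t+1$ in place of $t$. Hence $\sigma\leq(\rho(t)\rho(t+1))^{1/2}\leq w(t)$.

(ii) Let $c=0$. Replacing $u$ by $u^{-1}$ and applying M\"obius inversion,
$$|H(m)|=\Bigl|\sum_{u\in R^\times}\xi(a+bu)\Bigr|\leq\sum_{\fe\mid\fq}\Bigl|\sum_{u\in\fe/\fq}\xi(a+bu)\Bigr|.$$
By \eqref{primitive}, the inner sum vanishes unless $\fq\fe^{-1}$ divides $b$, in which case it has $\norm{\fq\fe^{-1}}\leq\rho(b)$ terms. If $b=0$, then $|H(m)|=|\sum_{u\in R^\times}\xi(d+cu)|$, and the same argument applies.
\end{proof}

\subsection{Two counting estimates}

Fix $C\geq1$; implied constants may depend on it. For an idele $y$ and a fractional ideal $\fb$, let
$$B_y(\fb)=\{x\in yF^\times:(x)\subseteq\fb^{-1},\ |x|_v\leq C\text{ for all }v\mid\infty\}.$$

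\begin{lemm}\label{counting}
Let $\fb\subseteq\fo$ be coprime to $\fq$. The following hold uniformly in $y$.
\begin{enumerate}[(i)]
\item We have $\sum_{x\in B_y(\fb)}\rho(x)\ll Q^\eps\norm{\fb}/|y|$.
\item Each $\nu\in F^\times$ has $O(\norm{\fb}^\eps)$ factorizations $\nu=xx'$ with $x\in B_y(\fb)$ and $x'\in B_{1/y}(\fb)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $\fn$ be any fractional ideal, and put $X=\norm{\fn}/|y|$. By the product formula, every $x\in yF^\times$ with $(x)\subseteq\fn^{-1}$ has $|x|_\infty\geq1/X$. Applying this to differences, we see that the archimedean parts of the elements of $B_y(\fn)\cup\{0\}$ have mutual distances $\gg X^{-1/n}$. They lie in a fixed ball of $F_\infty$. So either $B_y(\fn)$ is empty, or $X\gg1$ and a comparison of volumes gives $\#B_y(\fn)\ll X$. Consequently
$$\sum_{x\in B_y(\fb)}\rho(x)\leq\sum_{\fe\mid\fq^2}\norm{\fe}\,\#B_y(\fb\fe^{-1})\ll Q^\eps\norm{\fb}/|y|.$$

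(ii) If a factorization exists, then $\norm{\fb}^{-2}\leq|\nu|_\infty\ll1$. The integral ideal $(x)\fb$ divides $\nu\fb^2$, which leaves $O(\norm{\fb}^\eps)$ choices for $(x)$. All factors in $|\nu|_\infty=\prod_{v\mid\infty}|x|_v|x'|_v$ are at most $C$, so $\norm{\fb}^{-2}\ll|x|_v\leq C$ for each $v\mid\infty$. Two values of $x$ with the same ideal therefore differ by a unit $\eta\in\fo^\times$ with $\log|\eta|_v\ll\log(2\norm{\fb})$ for all $v\mid\infty$. By Dirichlet's unit theorem, there are $O(\norm{\fb}^\eps)$ such units.
\end{proof}

\section{A pointwise bound for twisted cusp forms}

To $\phi\in V$ we attach the function
\begin{equation}\label{twist}
\Phi(g)=\sum_{u\in R^\times}\xi(u)\,\phi(g\,\bn(u)\ba(q)).
\end{equation}
Here $u$ is lifted to $\widehat{\fo}$; the choice of lift is irrelevant because $\bn(\widehat{\fo})\subseteq K$. Trivially $\Phi\ll Q$.

\begin{theo}\label{supnorm}
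For all ideles $y$ with $Q^{-1/4}\leq|y|\leq Q^{1/4}$,
$$\Phi(\ba(y))\ll_{F,\phi,\eps}Q^{7/8+\eps}.$$
\end{theo}

The proof occupies this section. We may assume that $Q$ is large and, by linearity, that $\phi$ is a single function \eqref{factorization}. Choose a compact set $\Omega\subset G(F_\infty)$ supporting the bounded function $m\mapsto\int f_\infty(mx)\overline{f_\infty(x)}\,dx$. Then choose $C\geq1$ such that for all $m\in\Omega$ and $v\mid\infty$, each of $a,b,c,d,t(m),t(m)+1$ has module at most $C$ at $v$. These choices depend only on $f_\infty$. Put $g=\ba(y)$.

\subsection{The amplification method}

Let $Q^{1/5}\leq L\leq Q^{1/4}$ be a parameter. From now on, $\fl,\fl_1,\fl_2,\ldots$ run through the prime ideals not dividing $\fc\fq$ whose norm lies in $(L,2L]$. The coprimality condition removes $O(1)$ primes, each with $|\lambda|^2\ll L^{2\theta}$. So \eqref{pnt} and Cauchy--Schwarz give
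\begin{equation}\label{amplifier}
\Lambda:=\sum_\fl|\lambda(\fl)|^2\gg\frac{L}{\log L},\qquad\Bigl(\sum_\fl|\lambda(\fl)|\Bigr)^2\ll L\Lambda.
\end{equation}
For integral ideals $\fa,\fb$ coprime to $\fc\fq$, define
$$\Gamma(\fa,\fb)=g^{-1}G(F)g\cap\bigl(\Omega\times M(\fa,\fb)\bigr),\qquad S(\fa,\fb)=\sum_{m\in\Gamma(\fa,\fb)}|H(m)|.$$

\begin{lemm}\label{amplified}
We have
$$L\Lambda^2|\Phi(g)|^2\ll Q^{1+\eps}\Bigl(L\Lambda\,S(\fo,\fo)+\sum_{\fl_1,\fl_2}|\lambda(\fl_1)\lambda(\fl_2)|\,S(\fl_1,\fl_2)\Bigr).$$
\end{lemm}

\begin{proof}
Define functions on $G(\AAA_\fin)$ and $G(\AAA)$, respectively, by
$$f_\fl(m)=[K:J]\,\xi(b)\overline{\xi}(d)\,\one_{M(\fl,\fo)}(m),\qquad f=f_\infty\otimes\sum_\fl\overline{\lambda(\fl)}f_\fl.$$
Let $K_\fq,J_\fq$ be the components of $K,J$ at the primes dividing $\fq$. An element of $K_\fq$ lies in $\bn(u)J_\fq$ exactly when $b\equiv ud\bmod\fq$, and then $d\in R^\times$. Hence $f_\fl$ is the product of $T_\fl$ at $\fl$, of
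$$\kappa=[K:J]\sum_{u\in R^\times}\xi(u)\one_{\bn(u)J_\fq}$$
at the primes dividing $\fq$, and of $\one_{K_\fp}$ at all other primes.

The function $\phi_1(x)=\phi_0(x\ba(q))$ is bounded independently of $\fq$. It is right $J$-invariant, because $\ba(q)^{-1}J\ba(q)\subseteq K$. The description of $f_\fl$ therefore gives
$$\Bigl(\sum_\fl\norm{\fl}^{1/2}|\lambda(\fl)|^2\Bigr)\Phi(g)=\int_{G(\AAA)}\phi_1(gx)f(x)\,dx=\int_{G(F)\backslash G(\AAA)}\phi_1(x)P(x)\,dx,$$
where $P(x)=\sum_{\gamma\in G(F)}f(g^{-1}\gamma x)$. On the support of $P$ we have $|\det x|\asymp|y|/L$, so this support has volume $O(1)$. By Cauchy--Schwarz and unfolding,
\begin{equation}\label{cauchy}
L\Lambda^2|\Phi(g)|^2\ll\int_{G(F)\backslash G(\AAA)}|P(x)|^2dx=\sum_{m\in g^{-1}G(F)g}\ \int_{G(\AAA)}f(mx)\overline{f(x)}\,dx.
\end{equation}
The last sum is finite, as $f$ has compact support. We claim that
\begin{equation}\label{convolution}
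\int_{G(\AAA_\fin)}f_{\fl_1}(mx)\overline{f_{\fl_2}(x)}\,dx=[K:J]\,H(m)\Bigl(\one_{M(\fl_1,\fl_2)}(m)+\one_{\fl_1=\fl_2}\,\norm{\fl_1}\one_K(m)\Bigr).
\end{equation}
This is checked locally. The primes dividing $\fq$ contribute $\sum_u\overline{\xi}(u)\kappa(m\bn(u))$. The second column of $m\bn(u)$ has entries $au+b$ and $cu+d$, so this equals $[K:J]H(m)$ on $K_\fq$ and vanishes elsewhere. If $\fl_1\neq\fl_2$, these two primes contribute $T_{\fl_1}(m)$ and $T_{\fl_2}(m^{-1})=T_{\fl_2}(\varpi m)$. If $\fl_1=\fl_2$, we use \eqref{hecke}. Every other prime contributes $\one_{K_\fp}(m)$. This proves \eqref{convolution}.

Insert \eqref{convolution} into \eqref{cauchy}. The archimedean integral is $O(\one_\Omega(m_\infty))$ and $[K:J]\ll Q^{1+\eps}$, so the lemma follows.
\end{proof}

\subsection{Counting the matrices}

For an integral ideal $\fn$ coprime to $\fq$, let
$$\TT(\fn)=\{t\in F:t\in B_1(\fn)\text{ and }t+1\in B_1(\fn)\}.$$
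In particular $0,-1\notin\TT(\fn)$. From the definition and Lemma \ref{counting}(i),
\begin{equation}\label{weights}
\TT(\fn)\cap\TT(\fn')=\TT(\gcd(\fn,\fn')),\qquad\sum_{t\in\TT(\fn)}w(t)\ll Q^\eps\norm{\fn}.
\end{equation}

\begin{lemm}\label{matrices}
If $\norm{\fa},\norm{\fb}\leq2L$, then
$$S(\fa,\fb)\ll Q^{1+\eps}+Q^\eps\sum_{t\in\TT(\fa\fb)}h(t)\,w(t)^{1/2}.$$
\end{lemm}

\begin{proof}
Let $m\in\Gamma(\fa,\fb)$. Its entries satisfy $a,d\in F$, $b\in y^{-1}F$ and $c\in yF$. Moreover, $a$ and $d$ are units at the primes dividing $\fc\neq\fo$, so they are nonzero. Thus
$$a,d\in B_1(\fb),\qquad b\in B_{1/y}(\fb)\cup\{0\},\qquad c\in B_y(\fb)\cup\{0\}.$$
The determinant $\Delta\in F^\times$ generates $\fa\fb^{-1}$ and lies in $\det\Omega$. The quotient of two such elements is a unit in a fixed compact set. So there are $O(1)$ choices for $\Delta$, and we fix one. With $t=t(m)$ we have
$$bc=t\Delta,\qquad ad=(t+1)\Delta.$$

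If $t\neq0$, these equations and the choice of $C$ show that $t\in\TT(\fa\fb)$. By Lemma \ref{counting}(ii), each such $t$ arises from $O(Q^\eps)$ matrices. Lemma \ref{pointwise}(i) now gives the second term of the bound.

If $t=0$, there are again $O(Q^\eps)$ choices for $(a,d)$, and $b=0$ or $c=0$. For the diagonal matrix we use $|H(m)|\leq Q$. By Lemmas \ref{pointwise}(ii) and \ref{counting}(i), the other triangular matrices contribute
$$\ll Q^\eps\Bigl(\sum_{b\in B_{1/y}(\fb)}\rho(b)+\sum_{c\in B_y(\fb)}\rho(c)\Bigr)\ll Q^\eps L\,(|y|+|y|^{-1})\ll Q^{1/2+\eps}.$$
This gives the first term.
\end{proof}

Since $\TT(\fo)$ is a fixed finite set and $h\leq Q$ by Lemma \ref{meanvalue}, Lemma \ref{matrices} and \eqref{weights} give $S(\fo,\fo)\ll Q^{1+\eps}$. Combining Lemmas \ref{amplified} and \ref{matrices} with \eqref{amplifier}, we arrive at
\begin{equation}\label{reduction}
L\Lambda^2|\Phi(g)|^2\ll Q^{1+\eps}(QL\Lambda+E),\qquad E=\sum_{\fl_1,\fl_2}|\lambda(\fl_1)\lambda(\fl_2)|\sum_{t\in\TT(\fl_1\fl_2)}h(t)\,w(t)^{1/2}.
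\end{equation}

\subsection{Estimate of the off-diagonal contribution}

\begin{lemm}\label{offdiagonal}
If $(2L)^4(4C)^n<Q$, then $E\ll Q^{1+\eps}L\Lambda$.
\end{lemm}

\begin{proof}
Let $\TT\subset F$ be the union of the sets $\TT(\fl_1\fl_2)$. Reduction modulo $\fq$ is injective on $\TT$. Indeed, suppose $t\in\TT(\fl_1\fl_2)$ and $t'\in\TT(\fl_3\fl_4)$ are distinct and congruent. Then $t-t'$ is a nonzero element of $\fq(\fl_1\fl_2\fl_3\fl_4)^{-1}$, whence
$$Q(2L)^{-4}\leq|t-t'|_\infty\leq(4C)^n,$$
contrary to the hypothesis. Lemma \ref{meanvalue} therefore gives $\sum_{t\in\TT}h(t)^2\leq Q^2$.

Move the sum over $t$ outside in $E$ and apply Cauchy--Schwarz. Then open the square and use \eqref{weights}:
\begin{align*}
E^2&\leq Q^2\sum_{t\in\TT}w(t)\Bigl(\sum_{\fl_1,\fl_2:\ t\in\TT(\fl_1\fl_2)}|\lambda(\fl_1)\lambda(\fl_2)|\Bigr)^2\\
&\ll Q^{2+\eps}\sum_{\fl_1,\fl_2,\fl_3,\fl_4}|\lambda(\fl_1)\lambda(\fl_2)\lambda(\fl_3)\lambda(\fl_4)|\,\norm{\gcd(\fl_1\fl_2,\fl_3\fl_4)}.
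\end{align*}
The greatest common divisor has zero, one or two prime factors, counted with multiplicity. By \eqref{amplifier}, these three cases contribute to the last sum at most a constant times
$$(L\Lambda)^2,\qquad L\cdot\Lambda\cdot L\Lambda,\qquad L^2\cdot\Lambda^2,$$
respectively. Hence $E^2\ll Q^{2+\eps}L^2\Lambda^2$.
\end{proof}

\subsection{Choice of the amplification length}

Take $L=\frac13(4C)^{-n/4}Q^{1/4}$. For large $Q$, this lies in $[Q^{1/5},Q^{1/4}]$, and it satisfies the hypothesis of Lemma \ref{offdiagonal}. Then \eqref{reduction} and \eqref{amplifier} yield
$$|\Phi(g)|^2\ll Q^{2+\eps}\Lambda^{-1}\ll Q^{7/4+\eps}.$$
This proves Theorem \ref{supnorm}.\qed

\section{The Burgess bound for twisted $\GL_2$ $L$-functions}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $W\in C_c^\infty(F_\infty^\times)$, depending only on $F$ and $\chi_\infty$, such that
$$\widehat{W}(s)=\int_{F_\infty^\times}W(y)\chi_\infty(y)|y|_\infty^s\,d^\times y$$
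satisfies $\widehat{W}(0)=1$. The function $\widehat{W}$ is entire and decays rapidly on vertical lines. Let $\phi$ be the vector in \eqref{fourier}, which does not depend on $\fq$, and define $\Phi$ by \eqref{twist}.

Since $\ba(y)\bn(u)\ba(q)=\bn(yu)\ba(yq)$, equations \eqref{fourier} and \eqref{gauss} give
$$\Phi(\ba(y))=\tau\sum_{\substack{z\in yq\delta F^\times\\(z)\subseteq\fo}}\overline{\xi}(z)\frac{\lambda((z))}{\sqrt{\norm{(z)}}}W(z_\infty).$$
For $(z)\subseteq\fo$ we have $\chi(z)\overline{\xi}(z)=\chi_\infty(z_\infty)\chi((z))$. Unfolding for large $\Re s$, we obtain
$$Z(s):=\int_{F^\times\backslash\AAA^\times}\Phi(\ba(y))\chi(y)|y|^s\,d^\times y=\tau\,\chi(q\delta)^{-1}\norm{\fq\fd}^s\,\widehat{W}(s)\,D(1/2+s).$$
The integral converges for all $s$ by rapid decay, so the identity holds everywhere. In particular $|Z(0)|=Q^{1/2}|D(1/2)|$.

Write $Z(s)=\int_0^\infty I(Y)Y^s\,dY/Y$. Here $I(Y)$ is the integral of $\Phi(\ba(y))\chi(y)$ over the compact set of idele classes of module $Y$, whose volume does not depend on $Y$. Theorem \ref{supnorm} gives
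$$I(Y)\ll Q^{7/8+\eps}\qquad(Q^{-1/4}\leq Y\leq Q^{1/4}).$$
On the lines $\Re s=\pm1/2$, the convexity bound \eqref{convexity} gives $Z(s)\ll Q^{1+\eps}(1+|s|)^{-2}$. Mellin inversion on these two lines shows that
$$I(Y)\ll Q^{1+\eps}\min(Y^{1/2},Y^{-1/2})\qquad(Y>0).$$
We use the first estimate in its range and the second one outside it. Each part contributes $O(Q^{7/8+\eps})$ to $Z(0)$. By \eqref{convexity},
$$L(1/2,\pi\otimes\chi)\ll Q^{-1/2}|Z(0)|\ll Q^{3/8+\eps},$$
as claimed.
\end{proof}

\end{document}
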